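\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.72]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\title{The local survival threshold of the contact process\\ on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-degree asymptotics of the local survival critical value $\lambda_2$ of the contact process on vertex-transitive graphs. The one structural hypothesis is that, for each fixed length, the number of walks between two distinct vertices is negligible on the scale set by the spectral radius $\rho$. We prove that $\rho\lambda_2$ converges to a constant $\kappa$ which depends only on the limiting spectral measure $\mu$. The constant comes from a process on a single timeline, whose reinfections are driven by the free cumulants of $\mu$. It is the rate $a$ at which $a$ times the expected infected time of this process equals the Stieltjes transform of $\mu$ at the spectral radius. The semicircle law gives back Fernley's recent answer to Liggett's question on regular trees. New cases include products of trees and all transitive graphs of large girth. We also show that $1\le\kappa<4/3$ for every such $\mu$.
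\par\smallskip
\noindent\textit{2020 Mathematics Subject Classification:} Primary 60K35, secondary 05C50, 46L54, 82C22.
\end{abstract}

\section{Local survival of the contact process}

Let $G=(V,E)$ be an infinite connected graph of bounded degree. In the contact process with rate $\lambda>0$, the set $\xi_t\subseteq V$ of infected vertices loses each of its elements at rate $1$, and every infected vertex infects each neighbour at rate $\lambda$. Start from a single infected vertex $o$. The process \emph{survives globally} if with positive probability $\xi_t$ is never empty, and \emph{survives locally} if with positive probability $o$ is infected at an unbounded set of times. The two critical rates $\lambda_1\le\lambda_2$ do not depend on $o$. They coincide on $\Z^k$ \cite{BG90} and differ on regular trees of degree at least three \cite{Pem92,Lig96,Sta96}.

Let $A$ be the adjacency matrix of $G$ and $\rho$ its norm on $\ell^2(V)$. The branching random walk, which allows many particles on one vertex, has local survival threshold $1/\rho$ \cite{PS01}. Hence $\lambda_2\ge1/\rho$. This bound is widely used as a prediction for the epidemic threshold of a network; see \cite{GMT05}, and \cite{HD20} for a critical discussion. For bond percolation on finite graphs the analogous prediction was recently proved in \cite{CMW26}, where the graphs with $\rho$ of the order of the square root of the maximum degree turn out to be the delicate ones.

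For the contact process the bound is asymptotically sharp on $\Z^k$ as $k\to\infty$ \cite{Gri83}. On the $d$-regular tree, where $\rho=2\sqrt{d-1}$, Pemantle \cite{Pem92} showed that it is not, and Liggett \cite{Lig99} asked for the limit of $\sqrt d\,\lambda_2$. Fernley \cite{Fer26} answered this question, for periodic trees as well, by means of a limiting process at the root. His simulations give $\rho\lambda_2\approx1.21$ on the regular tree. The proof uses the tree throughout. The infection returns along the edge by which it left, different branches are independent, and local survival is detected along a single ray by the branching-and-return argument of \cite{LS98,Lig99}.

What replaces this answer when the graph has cycles? Put $\lambda=a/\rho$ and erase the loops of an infection path, leaving a self-avoiding walk. When the degree is large, the loops erased at different vertices should not meet. Each vertex of the walk then behaves as an independent copy of the root, which is infected for some mean total time $\chi$, and each step carries the weight $a\chi/\rho$. The same picture holds for the branching random walk, with $\chi$ replaced by a Green function. At its critical point $a=1$ this Green function has a value $g$ that can be read from the spectrum of $A$. So the contact process should be critical when
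\[
a\chi=g.
\]
We prove that this is correct on transitive graphs, and that $\chi$ too is determined by the spectrum. Most of the work is in proving local survival without any tree structure.

\section{The large-degree transitive graph}

Let $G_N$ be a sequence of infinite, connected, locally finite, vertex-transitive simple graphs. We usually omit the index $N$, and all limits are taken as $N\to\infty$. Write $d$ for the degree, so that $2\sqrt{d-1}\le\rho\le d$ \cite{Woe00}, and put $K=A/\rho$.

The \emph{spectral measure} of $G_N$ is the probability measure on $[-1,1]$ whose $j$th moment is $K^j(o,o)$. We assume that it converges weakly to a measure $\mu$, which can always be arranged along a subsequence. We also assume that the sequence is \emph{twin-free}, meaning that
\begin{equation}\label{eq:twin}
\max_{y\ne o}K^j(o,y)\longrightarrow0\qquad\text{for every }j\ge1.
\end{equation}
The case $j=1$ says that the degree diverges. By Cauchy--Schwarz every entry of $K^j$ with $j\ge1$ is at most $d/\rho^2$, so \eqref{eq:twin} is automatic when $\rho^2/d\to\infty$. It also holds when the degree and the girth both diverge, since the walks are then counted as in a tree. It fails if every vertex of a regular tree is replaced by two copies with the same neighbours.

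Let $m_j$ be the moments of $\mu$. Its \emph{free cumulants} $c_n$ are defined \cite{NS06} by the power series identity
\begin{equation}\label{eq:cumulants}
\cM(s)=1+\cC\bigl(s\cM(s)\bigr),\qquad \cM(s)=\sum_{j\ge0}m_js^j,\qquad \cC(z)=\sum_{n\ge1}c_nz^n.
\end{equation}
Here $c_1=0$ and $c_2=\lim d/\rho^2$. Lemma~\ref{lem:erasure} shows that $c_n$ counts the cycles of length $n$ through $o$, so that $0\le c_n\le1$. Finally put
\[
g=\int\frac{\mu(dx)}{1-x}=\lim_{s\uparrow1}\cM(s).
\]
By Lemma~\ref{lem:saw}, $1\le g\le2$. The support of $\mu$ need not reach $1$.

\section{Results}

We use the root process of \cite{Fer26}. Given a locally bounded measurable $h\ge0$, put on the half-line a rate-one Poisson process of recoveries and an independent Poisson process of edges $(s,t)$, $0<s<t$, with intensity $h(t-s)\,ds\,dt$. The root starts infected and is cured at each recovery. An edge $(s,t)$ infects it at time $t$ if it was infected at time $s$. Let $(\Psi h)(t)$ be the probability that it is infected at time $t$.

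For $a>0$ let $q:[0,\infty)\to[0,1]$ solve
\begin{equation}\label{eq:root}
q=\Psi h,\qquad h=\sum_{n\ge2}c_na^n\,q^{*(n-1)},
\end{equation}
where $*$ is convolution on $[0,\infty)$. The $n$th term describes returns around cycles of length $n$. There is exactly one solution (Lemma~\ref{lem:fixed}), and we write
\[
\chi(a)=\int_0^\infty q(t)\,dt\in[1,\infty].
\]

\begin{theorem}\label{thm:main}
Let $G_N$ be a twin-free sequence of transitive graphs with limiting spectral measure $\mu$. Then
\[
\rho(G_N)\,\lambda_2(G_N)\longrightarrow\kappa(\mu),
\]
where $\kappa(\mu)$ is the unique $a>0$ with $a\chi(a)=g$.
\end{theorem}

So the asymptotics of $\lambda_2$ are determined by the spectral radius and the spectral measure. The bounds of \cite{Fer26} for regular trees extend to every limit.

\begin{proposition}\label{prop:bounds}
For every $\mu$ as in Theorem~\ref{thm:main}, the constant $\kappa=\kappa(\mu)$ satisfies
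\[
1+2\,\cC(\kappa/2)\le\kappa<\frac43.
\]
\end{proposition}

If $c_2=0$ then $\mu=\delta_0$, $q(t)=e^{-t}$ and $\kappa=1$. Passing to subsequences, every twin-free sequence of transitive graphs therefore has $\limsup\rho\lambda_2<4/3$, and $\rho\lambda_2\to1$ if and only if $\rho^2/d\to\infty$.

\begin{remark}[Trees and large girth]
If the girth diverges then $c_n=0$ for $n\ge3$, and $\mu$ is a semicircle law with variance $c_2\le1/4$. Let $\chi_*(b)$ be the integral of the solution of $q=\Psi(b^2q)$. For $c_2>0$ the theorem says that $\sqrt d\,\lambda_2$ tends to the solution $b$ of
\[
b\,\chi_*(b)=\frac{1-\sqrt{1-4c_2}}{2\sqrt{c_2}}.
\]
On the regular tree $\mathbb T_d$ we have $c_2=1/4$, and this is the equation $b\chi_*(b)=1$ of \cite{Fer26}. The same formula holds on the Cartesian product $\mathbb T_d\times\Z^k$ with $k\sim\theta\sqrt d$, where $c_2=(2+2\theta)^{-2}$.
\end{remark}

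\begin{remark}[Products of trees]
For the Cartesian product of $k$ copies of $\mathbb T_d$, with $k$ fixed, $\mu$ is the law of the average of $k$ independent semicircular variables on $[-1,1]$. Longer cycles now contribute to \eqref{eq:root}. For $k=2$ we get $c_2=1/8$ and $c_4=1/128$, the latter counting the $2d^2$ oriented squares at $o$.
\end{remark}

\begin{remark}[Scope]
We do not treat sequences with twins, or graphs that are only quasi-transitive. In particular the theorem contains the result of \cite{Fer26} for period one, but not for longer periods.
\end{remark}

\subsection{Outline of the proof}

Let $P_t(x,y)$ be the probability that infection started at $x$ is present at $y$ at time $t$. Loop erasure expresses both $K^j$ and $P_t$ through the matrices that count self-avoiding walks. The first expansion shows that the norms of these matrices decay like $g^{-n}$. The second then shows that the limiting norm of $P_t$ is integrable if $a\chi<g$ and grows exponentially if $a\chi>g$. The first alternative gives local extinction.

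For survival we must pass from growth over bounded times, in the limit, to infinite times on one graph. If $\sum_{y\ne o}P_T(o,y)^2>1$ for some $T$, we count paths that go out and later retrace their steps. Otherwise the growth is due to large-scale structure that $\mu$ does not see, and we count closed paths with no such constraint. This needs a bound on the weight of long loops that is uniform in $N$, which we get from the record times of a reversible chain. The bound can fail only when $\mu=\delta_0$, and then the graph has a subgraph whose degrees are at most a constant times its spectral radius. Appendix~\ref{app} treats that case by a block construction.

\section{Walk counts and branching random walk bounds}

Fix $a>0$ and put $\lambda=a/\rho$. Inequalities between matrices are entrywise, and $\|\cdot\|$ is the $\ell^2$ norm of a vector or an operator. Since $\kappa$ depends only on $\mu$, it is enough to prove each statement along a further subsequence of any given subsequence. We therefore assume that bounded sequences converge whenever this is convenient.

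We use the graphical construction, with recovery marks of rate $1$ on vertices and arrows of rate $\lambda$ on directed edges. Write $(x,s)\to(y,t)$ if an infection path joins these points. Paths are right-continuous, and two paths \emph{meet} if they are at the same vertex at the same time. Time reversal preserves the law of the construction, so $P_t$ is symmetric. Also
\begin{equation}\label{eq:basic}
e^{-s}P_t\le P_{t+s}\le P_tP_s,\qquad P_t\le e^{t(aK-I)}.
\end{equation}
If $\|P_T\|<1$ for some $T$, then $P_t(o,o)$ is integrable. The root then recovers only finitely often, and there is no local survival.

We use the Mecke formula and the Harris inequality for Poisson processes \cite{LP17}. We also use the BK inequality \cite{BG91} in the following form: the probability that two connections are made by paths that do not meet is at most the product of their probabilities.

An \emph{arrow path} is a walk along arrows at increasing times, with recoveries ignored. Put $R=e^{aK}$. The expected number of arrow paths from $x$ to $y$ during a time $t$ is $R^t(x,y)$. By \eqref{eq:twin}, the off-diagonal entries of $R^t$ tend to zero uniformly for each fixed $t$.

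Let $S_n(x,y)$ be $\rho^{-n}$ times the number of $n$-step self-avoiding walks from $x$ to $y$. For $n\ge2$, a \emph{cycle} is a walk $o=x_0,\dots,x_n=o$ with $x_0,\dots,x_{n-1}$ distinct. Let $c_{n,N}\le1$ be $\rho^{-n}$ times the number of these. The link between free cumulants and sums over distinct indices is familiar in random matrix theory \cite{CDM24}, and the polynomials below are the free Appell polynomials of \cite{Ans04}.

\begin{lemma}\label{lem:erasure}
We have $c_{n,N}\to c_n$. Define $w_{j,n}$ by $\sum_jw_{j,n}s^j=s^n\cM(s)^{n+1}$. Then, uniformly in the entries,
\begin{equation}\label{eq:erasure}
K^j=\sum_{n\le j}\bigl(w_{j,n}+o(1)\bigr)S_n.
\end{equation}
There are polynomials $Q_n$, depending only on $\mu$, with $|Q_n(K)-S_n|\le o(1)\sum_{m\le n}S_m$.
\end{lemma}

\begin{proof}
Give each step weight $1/\rho$. Cut a walk at its last visit to its starting point $x_0$, then at its last visit to the next vertex $x_1$, and so on. This writes it uniquely as a self-avoiding walk $x_0,\dots,x_n$ with a closed walk at each $x_i$ that avoids $x_0,\dots,x_{i-1}$. The closed walks of length $l$ at $x$ that visit a given $y\ne x$ have weight at most $\sum_{0<i<l}K^i(x,y)K^{l-i}(y,x)=o(1)$. So the closed walks of length $l$ allowed at $x_i$ have weight $m_l+o(1)$, which proves \eqref{eq:erasure}. Since $w_{j,j}=1$, the relations $x^j=\sum_nw_{j,n}Q_n(x)$ define the $Q_n$, and the last claim follows by induction.

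Now cut a closed walk of positive length at its penultimate visit to $o$, and decompose the remainder in the same way. We obtain a cycle with closed walks at $x_0,\dots,x_{n-1}$. Hence $m_j=\sum_{2\le n\le j}c_{n,N}[s^j](s\cM(s))^n+o(1)$ for $j\ge1$. Comparison with \eqref{eq:cumulants} gives $c_{n,N}\to c_n$ by induction.
\end{proof}

\begin{lemma}\label{lem:saw}
We have $1\le g\le2$ and $\cC(g)=g-1$. The limits $\sigma_n=\lim\|S_n\|$ satisfy $\sigma_n\ge g^{-n}$ and $\sigma_n^{1/n}\to1/g$.
\end{lemma}

\begin{proof}
All coefficients in \eqref{eq:cumulants} are nonnegative, so it holds numerically for $0<s<1$. Put $z=s\cM(s)$ and $y=s\cM'(s)/\cM(s)\ge0$. Differentiating gives $z\cC'(z)=\cM(s)\,y/(1+y)<\cM(s)$. Since $c_1=0$, also $z\cC'(z)\ge2\cC(z)=2\cM(s)-2$. Thus $\cM(s)<2$, and we let $s\uparrow1$.

By \eqref{eq:erasure}, $w_{j,n}\sigma_n\le1\le\sum_mw_{j,m}\sigma_m$. Multiplying by $s^j$ and summing,
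\[
s^n\cM(s)^{n+1}\sigma_n\le\frac1{1-s}\le\sum_ms^m\cM(s)^{m+1}\sigma_m.
\]
The first inequality gives $\limsup\sigma_n^{1/n}\le1/g$, and the second gives $\sum_mg^m\sigma_m=\infty$. Finally $S_{n+m}\le S_nS_m$, so $\sigma_n^{1/n}$ converges to its infimum.
\end{proof}

Our second moment estimates rest on the following tree-graph bound.

\begin{lemma}\label{lem:two}
Let $T\ge1$ be an integer. Put $B_i=P_iR$, $M_0=R$ and $M_l=RP_{l-1}R$ for $l\ge1$. Then
\[
\Pp\bigl((x,0)\to(y,T),\ (x',0)\to(y',T)\bigr)\le P_T(x,y)P_T(x',y')+\cH(x,x';y,y'),
\]
where, summing over nonnegative integers $i,l,i'$,
\[
\cH(x,x';y,y')=\sum_{i+l+i'=T-1}\ \sum_{z,z'}B_i(x,z)B_i(x',z)\,M_l(z,z')\,B_{i'}(y,z')B_{i'}(y',z').
\]
\end{lemma}

\begin{proof}
By the BK inequality, paths that do not meet account for the first term. Otherwise the two paths first meet at a vertex $z$ during $[i,i+1]$, and are last together at a vertex $z'$ during $[i+l,i+l+1]$. Between these times make the second path follow the first. Cut the resulting five pieces at the endpoints of these two unit intervals. The parts in different time intervals are independent. Before time $i$ and after time $i+l+1$ the two parts do not meet, so BK applies. Between the two unit intervals there is a single infection path. Inside them the parts are arrow paths that use distinct arrows, so the expected number of choices is at most a product of entries of $R$. Summing over the positions at the cuts gives $\cH$.
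\end{proof}

\subsection{Long loops}

Let $W$ be a symmetric nonnegative matrix on $V$ of finite range and norm $1$, invariant under automorphisms and positive on edges. Weight a walk by the product of the entries of $W$ along it. A \emph{loop} is a closed walk that visits its starting point only at its two ends. Let $U_I$ be the total weight of the loops at $o$ with length in $I$, and let $U(W)=U_{[1,\infty)}$. Then $\sum_jW^j(o,o)=1/(1-U(W))$.

\begin{lemma}\label{lem:loops}
\begin{enumerate}
\item[(i)] Let $W=W_N$ be such matrices. Suppose that they satisfy \eqref{eq:twin} in place of $K$, that $\liminf\sum_{y\ne o}W(o,y)^2>0$, and that $W^2(o,o)\to v$. Then $\limsup U(W)\le\sqrt v+(8v)^{1/5}$.
\item[(ii)] Suppose that $c_2=0$ and $U(K)\ge\delta>0$ for all $N$. Then for large $N$, $G_N$ has a subgraph with maximum degree at most $3\rho/\delta$ and spectral radius $(1-o(1))\rho$.
\end{enumerate}
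\end{lemma}

\begin{proof}
Multiply $W$ by a number less than $1$, so close to $1$ that the norm and $U(W)$ change by at most $1/N$. Take a finitely supported unit vector $f\ge0$ with $\langle f,Wf\rangle\ge1-2/N$, and let $\varphi$ be the unit vector proportional to $(I-W)^{-1}f$. Then $\varphi>0$ and $W\varphi\le\varphi$. Also $\langle\varphi,W\varphi\rangle\ge1-2/N$, because the spectral measure of $f$ has been reweighted by an increasing function.

Let $X$ be the Markov chain that steps from $x$ to $y$ with probability $W(x,y)\varphi(y)/\varphi(x)$ and stays put with the remaining probability. It is reversible with stationary law $\varphi^2$. The probability of a walk from $x$ to $y$ is its weight times $\varphi(y)/\varphi(x)$, so the probability of a loop is its weight.

Fix $L>1$ and $n\ge1$. We claim that the loops at $y$ which visit $\{\varphi\ge L\varphi(y)\}$ have total weight at most $1/L$. Cut such a loop at its first visit $z$ to this set. The first parts have total weight at most $1/L$, since their probabilities sum to at most $1$. For each $z$, the second parts have total weight $F(z,y)/F(y,y)$, where $F=(I-W)^{-1}$. This ratio is at most $1$, because $F$ is positive definite with constant diagonal. The claim follows. Hence from every $y$ the chain stays in $\{\varphi<L\varphi(y)\}$ for $n$ steps with probability at least $U_{(n,\infty)}-1/L$.

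Let $D(x)$ be the probability of stepping from $x$ into $\{\varphi\le\varphi(x)/L\}$. Let $s(x)$ be the probability, starting from $x$, that $\varphi(X_i)<\varphi(x)$ for $1\le i\le n$. We have shown that $s(x)\ge D(x)(U_{(n,\infty)}-1/L)$. For the two-sided stationary chain, reversibility gives
\[
\sum_x\varphi(x)^2s(x)^2=\Pp\bigl(\varphi(X_0)>\varphi(X_i)\text{ for }0<|i|\le n\bigr)\le\frac1n,
\]
because two times with this property are more than $n$ apart. With $\bar D=\sum_x\varphi(x)^2D(x)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:record}
\bar D\,\bigl(U_{(n,\infty)}-1/L\bigr)\le n^{-1/2}.
\end{equation}
We also note that, since $W\varphi\le\varphi$,
\begin{equation}\label{eq:flat}
\sum_{y:\,\varphi(y)>\varphi(x)/L}W(x,y)\le L.
\end{equation}

For (i), put $u=\lim_{n'\to\infty}\lim_NU_{[2,n']}$, which is positive by hypothesis. Consider the loops at $x$ with length in $[2,n']$ whose first step lands in $\{\varphi>\varphi(x)/L\}$. By \eqref{eq:flat} and \eqref{eq:twin} their weight is $o(1)$. So $D(x)\ge U_{[2,n']}-o(1)$ uniformly in $x$. Letting $N$, then $n'$, then $L$ tend to infinity in \eqref{eq:record}, we get $u\limsup U_{(n,\infty)}\le n^{-1/2}$ for every $n$. In particular $U_{[2,\infty)}\to u$. Next, $U_{[2,n]}\le(n-1)W^2(o,o)$. The choice $n=\lceil u/2v\rceil$ gives $u^2/2\le(2v/u)^{1/2}$, that is, $u^5\le8v$. Loops of length one contribute $W(o,o)\le\sqrt v+o(1)$.

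For (ii), take $W=K$ and $L=2/\delta$. For each fixed $n$ we have $U_{[1,n]}\le nd/\rho^2\to0$, so \eqref{eq:record} gives $\bar D\to0$. Keep the edges $xy$ with $1/L<\varphi(y)/\varphi(x)<L$. By \eqref{eq:flat} the degrees are at most $(1+o(1))L\rho$. The deleted edges contribute $2\bar D$ to $\langle\varphi,W\varphi\rangle$, so the spectral radius is $(1-o(1))\rho$.
\end{proof}

\section{The limiting root process}

This section follows the plan of \cite{Fer26}. In place of the independence of branches we use that arrow paths between given distinct vertices are rare.

\begin{lemma}\label{lem:fixed}
Equation \eqref{eq:root} has a unique solution. It satisfies $q(t)\ge e^{-t}$, and $q(t)$ is nondecreasing and continuous in $a$.
\end{lemma}

\begin{proof}
Two root processes with the same recoveries can be coupled to agree until one has an edge that the other lacks. Hence $\Psi$ is monotone and
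\begin{equation}\label{eq:lip}
|\Psi h-\Psi h'|(t)\le t\int_0^t|h-h'|(u)\,du.
\end{equation}
For $f,f'$ with values in $[0,1]$ we have $f^{*k}(t)\le t^{k-1}/(k-1)!$ and
\[
|f^{*k}-f'^{*k}|(t)\le\frac{kt^{k-1}}{(k-1)!}\sup_{[0,t]}|f-f'|.
\]
So the map $J_af=\Psi(\sum_nc_na^nf^{*(n-1)})$ is monotone in $a$ and $f$, and for bounded $a$ and $t$,
\[
\sup_{[0,t]}|J_af-J_af'|\le C\int_0^t\sup_{[0,u]}|f-f'|\,du.
\]
Its iterates therefore converge, locally uniformly in $(a,t)$, to a unique fixed point. The iterates started from $e^{-t}$ are at least $e^{-t}$, and are nondecreasing and continuous in $a$.
\end{proof}

\begin{lemma}\label{lem:limit}
The functions $q_N(t)=P_t(o,o)$ converge to $q$ uniformly on bounded intervals.
\end{lemma}

\begin{proof}
Work on $[0,T]$ and let $\eta=o(1)$ be the largest off-diagonal entry of $R^{2T}$. A \emph{return} consists of a cycle $x_0,\dots,x_n$ and arrows $x_{i-1}\to x_i$ at times $s_1<\dots<s_n$, such that $(x_i,s_i)\to(x_i,s_{i+1})$ in $G\setminus\{o\}$ for $0<i<n$. Let $\Xi$ be the point process of the pairs $(s_1,s_n)$ over all returns. It is independent of the recoveries at $o$. Every excursion of an infection path from $o$ gives a return by loop erasure. So the state of $o$ is the root process with edges $\Xi$.

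Put $h_N=\sum_nc_{n,N}a^nq_N^{*(n-1)}$. We claim that, uniformly over measurable $\phi$ with $|\phi|\le1$,
\begin{equation}\label{eq:mecke}
\E\sum_{e\in\Xi}\phi(e,\Xi-\delta_e)=\int_{0<s<t<T}h_N(t-s)\,\E\,\phi\bigl((s,t),\Xi\bigr)\,ds\,dt+o(1).
\end{equation}
By the Mecke formula we may fix a cycle and its times, and add its arrows to an independent configuration $\omega$. Let $F$ be the vertex set of the cycle. Let $\mathcal B$ be the event that an arrow path of $\omega$ joins two distinct vertices of $F$, so $\Pp(\mathcal B)\le n^2\eta$. Let $\mathcal L$ be the event that $(x_i,s_i)\to(x_i,s_{i+1})$ in $\omega$ for $0<i<n$. The time intervals are disjoint, so $\Pp(\mathcal L)=\prod_iq_N(s_{i+1}-s_i)$.

Suppose that $\mathcal B$ fails. Then the connections in $\mathcal L$ cannot use $o$, so the added arrows form a return exactly when $\mathcal L$ occurs. They create no other return. Indeed, a path can pass between distinct vertices of $F$ only by added arrows. An excursion that uses an added arrow must therefore begin with the first of them, and a cycle that begins with this arrow must consist of all of them.

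It remains to see that $\mathcal L$ is almost independent of $\Xi(\omega)$. Explore forwards in time the set $\mathcal D$ of space-time points that are reached from $(F\setminus\{o\})\times\{0\}$ by arrow paths. The recoveries in $\mathcal D$ and the arrows leaving its points determine $\mathcal L$. Resample these marks to obtain $\omega'$, which has the law of $\omega$ and is independent of the exploration. We have $\Xi(\omega)=\Xi(\omega')$ unless an arrow path leads from $\mathcal D$ to $o$ in one of the two configurations. In $\omega$ this implies $\mathcal B$. In $\omega'$ it has probability at most $\sum_{0<i<n}\sum_zR^T(x_i,z)R^T(z,o)\le n\eta$.

The error for one cycle is thus $O(n^2\eta)$. The total error is $O(\eta\sum_nn^2(aT)^n/n!)$, which proves \eqref{eq:mecke}.

We conclude by the Palm form of the Chen--Stein method \cite{BB92}. For a configuration $\xi$, let $\xi_u$ be its thinning with retention probability $u$, together with an independent Poisson process of intensity $(1-u)h_N(t-s)$. For a function $0\le f\le1$, the derivative of $\E f(\Xi_u)$ in $u$ is the left side of \eqref{eq:mecke} minus the integral on the right, for $\phi(e,\xi)=\E[f(\xi_u+\delta_e)-f(\xi_u)]$. So $\Xi$ is within $o(1)$ of the Poisson process in total variation, and $q_N=\Psi h_N+o(1)$ uniformly on $[0,T]$. Since $c_{n,N}\to c_n$, the estimates in Lemma~\ref{lem:fixed} give
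\[
\sup_{[0,t]}|q_N-q|\le o(1)+C\int_0^t\sup_{[0,u]}|q_N-q|\,du,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

Put $\pi_n(t)=a^nq^{*(n+1)}(t)$, which is positive for $t>0$.

\begin{lemma}\label{lem:twopoint}
For fixed $t>0$ and $L\ge1$,
\[
(1-o(1))\sum_{n\le L}\pi_n(t)S_n\le P_t\le(1+o(1))\sum_{n\le L}\pi_n(t)S_n+\sum_{n>L}\frac{(at)^n}{n!}K^n.
\]
\end{lemma}

\begin{proof}
A \emph{route} from $x$ to $y$ consists of a self-avoiding walk $x=x_0,\dots,x_n=y$ and arrows $x_{i-1}\to x_i$ at times $0<s_1<\dots<s_n<t$, such that $(x_i,s_i)\to(x_i,s_{i+1})$ for $0\le i\le n$. Here $s_0=0$ and $s_{n+1}=t$. By loop erasure, $(x,0)\to(y,t)$ if and only if there is a route. The expected number of routes is $\sum_na^nq_N^{*(n+1)}(t)S_n(x,y)$. With Lemma~\ref{lem:limit} this gives the upper bound.

For the lower bound we count the routes that are the only route from $x$ to $y$. Fix a walk with $n\le L$ and its times, and add its arrows. With probability $1-o(1)$, no arrow path of the original configuration joins two distinct vertices of the walk. In that case any self-avoiding arrow path from $x$ to $y$ consists of the added arrows, so there is no other route. The probability of being the only route is therefore at least $\prod_iq_N(s_{i+1}-s_i)-o(1)$. Integrate over the times and sum over the walks.
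\end{proof}

\begin{proposition}\label{prop:extinction}
If $a\chi(a)<g$, then there is $a'>a$ such that the contact process at rate $a'/\rho$ does not survive locally for large $N$.
\end{proposition}

\begin{proof}
Put $\Phi(t,a)=\sum_n\pi_n(t)\sigma_n$. Since $\pi_n(t)\le(at)^n/n!$ and $\sigma_n\le1$, this is continuous in $a$ by Lemma~\ref{lem:fixed}. Lemma~\ref{lem:twopoint} gives $\limsup\|P_t\|\le\Phi(t,a)$. By Lemma~\ref{lem:saw},
\[
\int_0^\infty\Phi(t,a)\,dt=\sum_na^n\chi(a)^{n+1}\sigma_n<\infty.
\]
So $\Phi(T,a)<1$ for some $T$, and then $\Phi(T,a')<1$ for some $a'>a$. At that rate $\|P_T\|<1$ for large $N$.
\end{proof}

\section{Characterisation of the limiting constant}

We give two criteria for local survival. Both are second moment arguments of the kind used for oriented percolation in \cite{CD83}. Both show that $P_t(o,o)$ does not tend to zero, which implies local survival. The first takes the place of the branching-and-return argument on trees.

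\begin{lemma}\label{lem:retrace}
If $\lim\sum_{y\ne o}P_T(o,y)^2>1$ for some integer $T$, then the process survives locally for large $N$.
\end{lemma}

\begin{proof}
Put $\beta=\sum_{y\ne o}P_T(o,y)^2$. Let $Z_m$ be $\beta^{-m}$ times the number of sequences $o=x_0,x_1,\dots,x_m$ such that, for $1\le i\le m$, we have $x_i\ne x_{i-1}$ and
\[
(x_{i-1},(i-1)T)\to(x_i,iT),\qquad (x_i,(2m-i)T)\to(x_{i-1},(2m-i+1)T).
\]
Then $\E Z_m=1$, and $Z_m>0$ implies $(o,0)\to(o,2mT)$. By independence and time reversal, $\E Z_m^2=(\Gamma^m\1)(o,o)$, where $\Gamma$ is the matrix on pairs of vertices given by
\[
\Gamma(x,x';y,y')=\beta^{-2}\,\Pp\bigl((x,0)\to(y,T),\ (x',0)\to(y',T)\bigr)^2\,\1\{y\ne x,\ y'\ne x'\}.
\]
It suffices to find a bounded function $f\ge1$ on pairs with $\Gamma f\le f$. Constants in this proof may depend on $T$ but not on $N$.

Put $\bar R=R^T$ and $\psi=\sum_{k\ge1}(2\|\bar R\|^2)^{-k}\bar R^{2k}$. Then $\bar R^2\le C\psi$ and $\bar R\psi\bar R\le C\psi$. The largest off-diagonal entry $\eta$ of $\bar R$ or $\psi$ tends to zero. In Lemma~\ref{lem:two} every $B_i$ and $M_l$ is at most $\bar R$. The vector $z\mapsto\bar R(x,z)\bar R(x',z)$ has $\ell^1$ norm $\bar R^2(x,x')$, so
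\[
\|\cH(x,x';\cdot,\cdot)\|_{\ell^2(V\times V)}\le C\psi(x,x').
\]
Squaring the bound of Lemma~\ref{lem:two}, we obtain $\Gamma\le\Gamma_0+\Gamma_1$. Here
\[
\Gamma_0(x,x';y,y')=\beta^{-2}P_T(x,y)^2P_T(x',y')^2\,\1\{y\ne x,\ y'\ne x'\}
\]
is stochastic, and by Cauchy--Schwarz the row of $\Gamma_1$ at $(x,x')$ has sum at most $C\psi(x,x')$.

Since $P_T(x,y)^2\le\eta\bar R(x,y)$ for $y\ne x$, we have $\Gamma_0\psi\le C\eta^2\psi$. The mass that $\Gamma$ sends to the diagonal $\{y=y'\}$ is exactly $1/\beta$ if $x=x'$. If $x\ne x'$ it is at most $C\psi(x,x')^2\le C\eta\psi(x,x')$, by Lemma~\ref{lem:two} again. Now take
\[
f(x,x')=1+A_1\1\{x=x'\}+A_2\psi(x,x')\1\{x\ne x'\}.
\]
The preceding estimates give, for a constant $C_0$,
\begin{align*}
\Gamma f(x,x')&\le1+C_0(1+A_1\eta+A_2\eta)\,\psi(x,x')\qquad(x\ne x'),\\
\Gamma f(x,x)&\le C_0(1+A_2\eta)+A_1/\beta.
\end{align*}
Choose $A_2=2C_0$, and $A_1$ with $A_1(1-1/\beta)\ge2C_0$ for all large $N$. Then $\Gamma f\le f$ for large $N$, and so $P_{2mT}(o,o)\ge1/(1+A_1)$ for every $m$.
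\end{proof}

By \eqref{eq:basic}, the numbers $\lim_N\|P_t\|$ are submultiplicative in the integer $t$. Put
\[
\gamma=\lim_{t\to\infty}\frac1t\log\lim_N\|P_t\|=\inf_{t\ge1}\frac1t\log\lim_N\|P_t\|.
\]

\begin{lemma}\label{lem:closed}
Suppose that $\gamma>0$ and that $\lim\|P_t\delta_o\|^2\le2$ for every integer $t$. Suppose also that $c_2>0$ or $U(K)\to0$. Then the process survives locally for large $N$.
\end{lemma}

\begin{proof}
Put $\delta=\gamma/20$. We choose a large integer $T$ first and then take $N$ large. Constants written $C$ depend on neither.

\emph{Commuting bounds.} Choose $L\ge1$ so that $E_t=\sum_{n>L}(atK)^n/n!$ has norm at most $1$ for $t\le T$. For integers $1\le t\le T$ put $F_t=\sum_{n\le L}\pi_n(t)Q_n(K)$. Every $\pi_n(t)$ is positive, so Lemmas~\ref{lem:erasure} and~\ref{lem:twopoint} give
\[
0\le\tfrac12F_t\le P_t\le2F_t+E_t.
\]
In the definition of $\cH$, replace each $P_t$ with $t\ge1$ by this upper bound. The matrices $B_i$ and $M_l$ are now nonnegative functions of $K$, so they are symmetric and commute. By hypothesis,
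\begin{equation}\label{eq:norms}
\|B_i\|\le Ce^{(\gamma+\delta)i},\qquad\|M_l\|\le Ce^{(\gamma+\delta)l},\qquad\|B_i\delta_o\|\le C.
\end{equation}
Put $W=F_T/\|F_T\|$ and $\Theta=e^{\gamma T}/8$. Since $\|F_T\|\ge e^{\gamma T}/4$, we have $P_T\ge\Theta W$. Hence $W^2(o,o)\le3\Theta^{-2}$.

\emph{The Green function of $W$.} We claim that $U(W)\le Ce^{-2\gamma T/5}$. If $c_2>0$ this is Lemma~\ref{lem:loops}(i), which applies because $W$ is a polynomial in $K$ with bounded coefficients and is at least a fixed positive multiple of $K$. If $c_2=0$ then $Q_n(x)=x^n$, so $W=\sum_n\theta_nK^n$ for a probability vector $\theta$. The renewal masses of $\theta$ are at most $1/(1-\theta_0)$, so $\sum_jW^j\le(1-\theta_0)^{-1}\sum_nK^n$. As $U(K)\to0$ and $\theta_0\le W(o,o)\le2/\Theta$, the claim follows again.

Put $b_j=|W|^j(o,o)$, where $|W|=(W^2)^{1/2}$. This sequence is nonincreasing, equals $W^j(o,o)$ for even $j$, and satisfies $b_j^{1/j}\to1$. Since $b_1\le\sqrt{b_2}$, the claim gives
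\[
\varepsilon:=\sum_{j\ge1}b_j\le Ce^{-2\gamma T/5}\le1.
\]
Set $\hat b_0=1$ and $\hat b_j=b_j/\varepsilon$ for $j\ge1$.

\emph{The second moment.} Let $X_k(x,y)$ be $W(x,y)/P_T(x,y)$ times the indicator of $(x,(k-1)T)\to(y,kT)$. For even $m$ put $Z_m=(X_1\cdots X_m)(o,o)$. Then $\E Z_m=b_m$, and Lemma~\ref{lem:two} gives
\[
\E Z_m^2\le\bigl(W\otimes W+\Theta^{-2}\cH\bigr)^m(o,o;o,o).
\]
Expand the power. Consider a term with $k$ factors $\cH$, with indices $(i_p,l_p,i_p')$ for $1\le p\le k$. Let these be separated by $j_0,\dots,j_k$ factors $W\otimes W$, so that $\sum_pj_p=m-k$. The term equals
\[
\Theta^{-2k}\bigl(D_0^{\circ2}M_{l_1}D_1^{\circ2}\cdots M_{l_k}D_k^{\circ2}\bigr)(o,o),\qquad D_p=B_{i_p'}W^{j_p}B_{i_{p+1}}.
\]
Here $D^{\circ2}$ is the entrywise square, and the undefined factors $B$ in $D_0$ and $D_k$ are omitted. Bound each $D_p^{\circ2}$ by $D_p$ times its largest entry. The remaining matrix product is a function of $K$. By the spectral theorem and \eqref{eq:norms}, its $(o,o)$ entry is at most $b_{m-k}(Ce^{(\gamma+\delta)T})^k$.

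By Cauchy--Schwarz and transitivity, the largest entry of $B_{i'}W^jB_i$ is at most $\|B_{i'}\|\|B_i\|\,\varepsilon\hat b_j$ if $j\ge1$. It is at most $\|B_{i'}\delta_o\|\|B_i\delta_o\|$ if $j=0$. In both cases it is at most
\[
\hat b_j\,\tau(i')\,\tau(i),\qquad\tau(i)=C\max\bigl(1,\sqrt\varepsilon\,e^{(\gamma+\delta)i}\bigr),
\]
and for an omitted factor we may drop the corresponding $\tau$. Since $i_p+i_p'\le T$, we have $\tau(i_p)\tau(i_p')\le Ce^{(4\gamma/5+\delta)T}$. Each factor $\cH$ has at most $T^2$ choices of indices, so altogether it contributes at most
\[
CT^2\,e^{-2\gamma T}\,e^{(\gamma+\delta)T}\,e^{(4\gamma/5+\delta)T}=CT^2e^{-\gamma T/10}.
\]
Choose $T$ so that this is at most $1/40$. By Jensen's inequality, $b_{m-k}\le b_m^{1-k/m}\le2^kb_m$ for all large $m$. For those $m$,
\begin{equation}\label{eq:second}
\E Z_m^2\le b_m\,\Sigma(m),\qquad\Sigma(m)=\sum_{k\ge0}20^{-k}\,\hat b^{*(k+1)}(m-k).
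\end{equation}

\emph{Choice of $m$.} We finish with a weighting device that goes back to Rudin \cite{Rud73}. Fix $N$ and $m_0\ge2$, and choose $\theta>0$ with $e^{\theta m_0}\le3/2$. For real $y\ge0$ the weight $w(m)=e^{\theta\min(m,y)}$ is submultiplicative. The sum $\sum_mw(m)\hat b_m$ is continuous in $y$, equals $2$ at $y=0$, and tends to infinity because $b_m^{1/m}\to1$. Choose $y$ so that it equals $4$. The terms with $m\le m_0$ contribute at most $3$, and each later odd term is at most twice the preceding term. So the even $m\ge m_0$ contribute at least $1/3$. On the other hand,
\[
\sum_mw(m)\Sigma(m)\le\sum_{k\ge0}20^{-k}(3/2)^k4^{k+1}<6.
\]
Some even $m\ge m_0$ therefore has $\Sigma(m)\le18b_m/\varepsilon$. If $m_0$ is large, \eqref{eq:second} gives $P_{mT}(o,o)\ge\Pp(Z_m>0)\ge\varepsilon/18$. This bound does not depend on $m_0$.
\end{proof}

\begin{proposition}\label{prop:survival}
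If $a\chi(a)>g$, then the contact process at rate $a/\rho$ survives locally for large $N$.
\end{proposition}

\begin{proof}
Choose $t_0$ with $\vartheta:=ag^{-1}\int_0^{t_0}q>1$. Since $\int_0^{(n+1)t_0}\pi_n\ge a^n(\int_0^{t_0}q)^{n+1}$, there is $t_n\in(0,(n+1)t_0]$ with $\pi_n(t_n)g^{-n}\ge c\vartheta^n/(n+1)$, where $c>0$ is a constant. Lemmas~\ref{lem:saw} and~\ref{lem:twopoint}, with \eqref{eq:basic}, give
\[
\lim_N\|P_{\lceil t_n\rceil}\|\ge e^{-1}c\,\vartheta^n/(n+1).
\]
Hence $\gamma>0$.

If Lemma~\ref{lem:retrace} applies, we are done. If not, $\lim\|P_t\delta_o\|^2\le2$ for every integer $t$. Then Lemma~\ref{lem:closed} applies unless $c_2=0$ and $\lim U(K)>0$. In this last case $\chi=g=1$, so $a>1$. Lemma~\ref{lem:loops}(ii) provides a subgraph to which Proposition~\ref{prop:regular} of the appendix applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $a\chi(a)$ is at least $a$, and is strictly increasing where it is finite. By \eqref{eq:basic} and Lemma~\ref{lem:limit}, $q(t)\le e^{(a-1)t}$, so $a\chi(a)<1$ for $a<1/2$. Thus $\kappa=\sup\{a:a\chi(a)<g\}$ is positive and finite. We have $a\chi(a)<g$ for $a<\kappa$ and $a\chi(a)>g$ for $a>\kappa$. Propositions~\ref{prop:extinction} and~\ref{prop:survival} give $\rho\lambda_2\to\kappa$.

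By Lemma~\ref{lem:fixed} and monotone convergence, $\kappa\chi(\kappa)\le g$. If the inequality were strict, Proposition~\ref{prop:extinction} would give local extinction at some $a'>\kappa$, contradicting Proposition~\ref{prop:survival}.
\end{proof}

The two bounds on $\kappa$ adapt the arguments of \cite{Fer26}. The identities of Lemma~\ref{lem:saw} make them independent of the graph.

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Take $a=\kappa$, so that $\chi=g/\kappa$. Edges start at rate
\[
\nu=\int_0^\infty h=\frac{\cC(g)}\chi=\frac{g-1}\chi.
\]
Recoveries have rate one, so $\chi$ is the expected number of infected periods. Each period after the first is begun by an edge that starts while the root is infected and spans a recovery. As $q(u)\ge e^{-u}$, we have $\int h(u)e^{-u}du\ge2\cC(\kappa/2)$. Therefore
\[
\chi\le1+\chi\int_0^\infty h(u)(1-e^{-u})\,du\le g-2\chi\,\cC(\kappa/2).
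\]
Dividing by $\chi$ gives the lower bound.

For the upper bound we may assume that $g>1$. Restarting gives $q(u+t)\ge q(u)q(t)$, so the density $q/\chi$ has hazard rate at most $1/\chi$. The length of an edge is a sum of a random number of independent variables with this density, so its hazard rate is also at most $1/\chi$. Call an edge \emph{pending} if it started while the root was infected and has not yet ended. Let $T_j$ be the expected time for which the root is infected with exactly $j$ edges pending.

Watch the number of pending edges only while the root is infected. It rises by one at rate $\nu$. From $j\ge1$ it falls by one at rate at most $1+j/\chi$: either an edge ends, or the root recovers and is reinfected by the first edge to end. Since $\chi<\infty$, the process finishes with exactly one recovery at level zero. So $T_0=1$, and equating the numbers of upward and downward crossings gives $\nu T_{j-1}\le(1+j/\chi)T_j$. With $t=(g-1)/(\chi+1)>0$ we obtain
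\[
\chi\ge T_0+T_1+T_2\ge1+t+\frac{\chi+1}{\chi+2}\,t^2>1+t+\frac23t^2\ge\frac{5+10t}6.
\]
Suppose that $\kappa\ge4/3$. Then $4\chi/3\le g\le2$, so $1\le\chi\le3/2$ and $t\ge(4\chi-3)/(3\chi+3)$. Substituting gives $(2\chi-3)(9\chi-5)>0$, which is false on $[1,3/2]$.
\end{proof}

\appendix
\section{Subgraphs with degree comparable to the spectral radius}\label{app}

\begin{proposition}\label{prop:regular}
Let $0<\epsilon\le1$ and $L\ge1$. Suppose that an infinite connected transitive graph $G$ has a subgraph $G'$ with spectral radius $r$ and maximum degree at most $Lr$. If $r$ is large enough in terms of $\epsilon$ and $L$, then the contact process on $G$ at rate $\lambda=(1+\epsilon)/r$ survives locally.
\end{proposition}

We find a ball that holds the infection for much longer than it takes to infect a neighbouring ball. Constants $c,C>0$ depend only on $\epsilon$ and $L$, and $r$ is large.

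The ball is chosen to be minimal, in the spirit of \cite{KS96}. Let $r_j$ be the largest spectral radius of a ball of radius $j$ in $G'$, so that $r_j\uparrow r$. Let $n$ be the least positive integer with $r_n\ge(1-\frac\epsilon8-\frac\epsilon8n^{-1/3})r$, and let $\Lambda$ be a ball that attains $r_n$. Put
\[
\alpha=\lambda r_n\in[1+\epsilon/2,2],\qquad\ell=\max(n,\log r),\qquad T=\ell/32,\qquad p_t=e^{t(\lambda A_\Lambda-\alpha)}.
\]
Let $\beta_t$ be the largest entry of $p_t-e^{-\alpha t}I$. We claim that
\begin{equation}\label{eq:beta}
\beta_t\le C\min\bigl(1/r,\ e^{-ct^{2/3}}\bigr)\qquad(t\le T).
\end{equation}
The matrix $p_t$ is the average of $(A_\Lambda/r_n)^j$ over a Poisson variable $j$ of mean $\alpha t$. For $j\ge1$ the entries of this power are at most $Lr/r_n^2$. This gives the first bound, and also the second when $\ell=\log r$. Suppose that $\ell=n$. For $1\le j\le n/8$, minimality gives $r_j/r_n\le1-\epsilon j^{-1/3}/16$. A walk of length $j$ stays in a ball of radius $j$, so the entries of the $j$th power are at most $\exp(-\epsilon j^{2/3}/16)$. The Poisson variable lies in $[\alpha t/2,2\alpha t]$ except with probability $2e^{-ct}$, and \eqref{eq:beta} follows.

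Next we pass to a level set of the Perron vector, as in \cite{BL06}, and remove the higher levels.

\begin{lemma}\label{lem:top}
There are an induced subgraph $\Lambda'\subseteq\Lambda$, a function $v:\Lambda'\to(0,1]$ with $\lambda A_{\Lambda'}v\le\alpha v$, and a nonempty set $H\subseteq\{v\ge1/2\}$, such that $p'_t=e^{t(\lambda A_{\Lambda'}-\alpha)}$ satisfies $p'_T\1_H\ge c\ell^{-4}$ on $H$.
\end{lemma}

\begin{proof}
Let $u$ be the positive unit Perron vector of $\Lambda$. For $k\in\Z$ let $V_k=\{2^{k-1}<u\le2^k\}$, and let $p^{(k)}$ be the semigroup defined like $p$ on $\{u\le2^k\}$. Let $X$ be the stationary reversible chain that steps from $x$ to a neighbour $y$ with probability $u(y)/(r_nu(x))$. Put $j=\lceil2T\rceil$. A time at which $u(X_i)$ is largest among $0\le i\le2j$ is also a maximum over the next $j$ steps or over the previous $j$ steps. By reversibility,
\[
\Pp\bigl(u(X_0)\ge u(X_i)\text{ for }0\le i\le j\bigr)\ge1/(2j+1).
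\]
Run the chain for an independent Poisson number of steps with mean $\alpha T/2$. This number is at most $j$ with probability at least $1/2$. Each step divides $u$ by at most $r_n$. So, with $V_k'=\{2^{k-1}r_n^{-j}<u\le2^k\}$,
\[
\frac1{2(2j+1)}\le\sum_k\bigl\langle p^{(k)}_{T/2}(u\1_{V_k}),\,u\1_{V_k'}\bigr\rangle.
\]
Each vertex lies in at most $C\ell^2$ of the sets $V_k'$. By Cauchy--Schwarz, some nonempty $V_k$ has $\|p^{(k)}_{T/2}(u\1_{V_k})\|^2\ge c\ell^{-4}\|u\1_{V_k}\|^2$. Take $\Lambda'=\{u\le2^k\}$ and $v=2^{-k}u$. Then $\langle\1_{V_k},p'_T\1_{V_k}\rangle\ge c\ell^{-4}|V_k|$, with a smaller $c$. Choose $H\subseteq V_k$ to maximise $\langle\1_H,p'_T\1_H\rangle/|H|$. Removing a vertex cannot increase this ratio, so $p'_T\1_H$ is at least half of it everywhere on $H$.
\end{proof}

Put $\delta=\ell^{-10}$ and $m=\lceil\ell^{13}\rceil$.

\begin{lemma}\label{lem:double}
Start the contact process on $\Lambda'$ from $B\subseteq H$, where $1\le|B|\le m$. Then
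\[
\Pp\bigl(|\xi_T\cap H|<2|B|\bigr)\le e^{-\delta|B|}.
\]
\end{lemma}

\begin{proof}
Write $A'=A_{\Lambda'}$. As in \cite{Gri83}, let $\zeta_t(y)$ be $e^{-(\alpha-1)t}$ times the number of infection paths from $B\times\{0\}$ to $(y,t)$. Its mean is $f_t=p'_t\1_B$. Put $D_t(y)=\E\zeta_t(y)^2$. The quadratic variation of the martingale $s\mapsto(p'_{t-s}\zeta_s)(y)$ gives
\[
D_t=f_t^2+\int_0^t(p'_{t-s})^{\circ2}(I+\lambda A')D_s\,ds.
\]
We have $(p'_t)^{\circ2}\le e^{-2\alpha t}I+2\beta_tp'_t$ and $p'_tv\le v$. So $S(t)=\langle v,D_t\rangle$ satisfies
\[
S(t)\le\langle v,f_t^2\rangle+(k*S)(t),\qquad k(t)=(1+\alpha)(e^{-2\alpha t}+2\beta_t).
\]
Since $(1+\alpha)/2\alpha\le1-c$, the bound \eqref{eq:beta} gives $\int_0^Te^{\theta\sqrt t}k(t)\,dt\le1-c/2$ for a small constant $\theta>0$. Moreover $\langle v,f_t^2\rangle$ is at most $\|f_t\|^2\le|B|$, and also at most $e^{-2\alpha t}|B|+2\beta_t|B|^2$. The weight $e^{\theta\sqrt t}$ is submultiplicative, so
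\begin{equation}\label{eq:S}
\sup_{t\le T}S(t)\le C|B|,\qquad S(T)\le C|B|^2e^{-\theta\sqrt T}.
\end{equation}

Mark each vertex of $H$ independently with probability $\delta$, and let $Z$ be the sum of $\zeta_T$ over the marked vertices. Lemma~\ref{lem:top} gives $\E Z\ge c\delta\ell^{-4}|B|$. Let $\Delta$ be the expected weight of the ordered pairs of paths counted by $Z$ that meet. Such a pair either has a common endpoint, or separates for the last time along an arrow, after which its two parts are disjoint. With $g_s=p'_{T-s}\1_H\le2v$, \eqref{eq:S} gives
\[
\Delta\le\delta\langle\1_H,D_T\rangle+2\delta^2\int_0^T\langle D_s,\,g_s\,\lambda A'g_s\rangle\,ds\le2\delta S(T)+8\alpha\delta^2\int_0^TS\le C\delta^2\ell|B|.
\]

Janson's inequality \cite{Jan90} gives $\Pp(Z=0)\le\exp(-(\E Z)^2/\Delta)$. We recall the proof in this setting. Put $\phi(x)=\E e^{-xZ}$. By the Mecke formula, $-\phi'(x)$ is an integral over paths, with total mass $\E Z$, of the expectation of $e^{-xZ}$ when the path is forced to be open and its endpoint to be marked. Under this forcing $Z=Y+Z'$, where $Y$ counts the paths that meet the forced one. Both terms are increasing in the original configuration, and $Z'$ is at most the unforced value of $Z$. The Harris inequality bounds the expectation below by $e^{-x\E Y}\phi(x)$. The integral of $\E Y$ is $\Delta$, so Jensen's inequality gives $-\phi'/\phi\ge\E Z\exp(-x\Delta/\E Z)$. Integrating over $x>0$ proves the bound.

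Thus $\Pp(Z=0)\le\exp(-c\ell^{-9}|B|)\le e^{-5\delta|B|}$. On the other hand,
\[
\Pp(Z=0)=\E(1-\delta)^{|\xi_T\cap H|}\ge e^{-4\delta|B|}\,\Pp\bigl(|\xi_T\cap H|<2|B|\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
By transitivity and compactness, $G$ contains a doubly infinite geodesic. Choose vertices along it at spacing $2n+1$, and let $G_i$, $i\in\Z$, be the balls of radius $n$ around them. These are disjoint, consecutive ones are joined by an edge, and each contains a copy $(\Lambda_i',H_i)$ of $(\Lambda',H)$. Call $i$ \emph{full} when at least $m$ vertices of $H_i$ are infected. By Lemma~\ref{lem:double}, a full index is still full a time $T$ later except with probability $e^{-\ell^3}$.

Let $i$ be full, let $i'=i\pm1$, and use only the marks in $G_i\cup G_{i'}$. A path of $j\le5\ell$ edges joins an infected vertex to $H_{i'}$. Divide a time $T$ into $j$ equal parts. Ask in each part for an arrow on the next edge and no recovery at its endpoints. This carries the infection to $H_{i'}$ with probability at least $e^{-2T}(\lambda/2j)^j\ge e^{-C\ell^2}$. By Lemma~\ref{lem:double}, $k=\lceil\log_2m\rceil$ successive doublings then make $i'$ full with probability at least $(\delta/2)^k$. So a round of length $(k+1)T$ succeeds with probability at least $\pi=e^{-C\ell^2}$. After $J=\lceil\ell/\pi\rceil$ rounds, $i'$ is full except with probability at most
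\[
(1-\pi)^J+2J(k+1)e^{-\ell^3},
\]
which tends to zero as $r\to\infty$.

Observe the process at the multiples of $J(k+1)T$. Given the past, each full index makes both its neighbours full with probability close to $1$, and these events are independent for indices at distance at least $3$. A finitely dependent field with marginals close enough to $1$ dominates a product measure with density close to $1$ \cite{LSS97}. So the full indices dominate oriented percolation on $\Z\times\mathbb N$ with such a density. That process occupies the origin at even times with probability bounded below \cite[Theorem~B24]{Lig99}. Hence, starting from $H_0$, the finite set $H_0$ contains infection at arbitrarily late times with positive probability. This is local survival.
\end{proof}

\end{document}
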